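\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{link}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Torsion in the intersection lattices of orbit arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi_\lambda$ be the lattice generated under joins by the set partitions of type $\lambda$. Bj\"orner conjectured that $\Pi_\lambda$ always has the homotopy type of a wedge of spheres, and hence torsion-free homology. We disprove both statements. For every $r\geq 10$, the lattice of the staircase partition $(r,r-1,\dots,1)$ has $3$-torsion in its homology.

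We go on to show that these lattices are universal: every finite simplicial complex has an iterated suspension that is a homotopy retract of some $\Pi_\lambda$. Thus every finite abelian group occurs as a direct summand in the cohomology of the complement of an orbit arrangement.

Our main tool is a wedge decomposition for all lower intervals of $\Pi_\lambda$. Its proof can be phrased in terms of choosing a left-modular coatom separately in each interval of the partition lattice, as in the comodernistic labelings of Schweig and Woodroofe.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology of the complement of a subspace arrangement is determined by the lower intervals of its intersection lattice, together with the dimensions of the subspaces. For hyperplanes these intervals are wedges of spheres, while for general subspaces they can be arbitrarily complicated. The arrangements formed by a single orbit of the symmetric group on flats of the braid arrangement have been expected to behave as hyperplanes do.

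In this paper, we show that they do not. We describe the homotopy type of their intersection lattices in terms of subset sums, and then choose the sums so as to produce any topology that we please.

The question that we answer is due to Bj\"orner. Let $\lambda$ be an integer partition of $n$. A set partition of $[n]$ has \emph{type} $\lambda$ if its block sizes are the parts of $\lambda$. Each such set partition gives a subspace of $\mathbb{R}^n$, on which coordinates in a common block are equal, and these subspaces form the \emph{orbit arrangement} $\mathcal{A}_\lambda$. Its intersection lattice $\Pi_\lambda$ consists of all joins of set partitions of type $\lambda$.

\begin{conj}[Bj\"orner \cite{Bj94}; see also \cite{Wa07}]\label{conj:main}
For every $\lambda$, the order complex $\Delta\Pi_\lambda$ is homotopy equivalent to a wedge of spheres. In particular, its homology is torsion-free.
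\end{conj}

The conjecture holds for hook shapes, which give the $k$-equal partition lattices \cite{BWe95,BWa96}, and for rectangular shapes, which give the $d$-divisible partition lattices \cite{Wa96}. Kozlov \cite{Ko97} shelled $\Pi_\lambda$ for many further $\lambda$, and showed that it is not always shellable. Ehrenborg and Hedmark \cite{EH18} later gave a formula for the homology of a large class of filters in the partition lattice. To our knowledge, no $\lambda$ was known for which $\Delta\Pi_\lambda$ fails to be a wedge of spheres.

Throughout, posets and simplicial complexes are finite, homology has integer coefficients, and $\lambda$ is neither $(n)$ nor $(1^n)$.

\subsection{The cut complex}

We will compare $\Pi_\lambda$ with a much smaller complex, which was studied by Shapiro and Welker \cite{ShW98}.

\begin{defn}
Let $\lambda$ have $r$ parts. The \emph{cut complex} $\delta_\lambda$ is the simplicial complex whose facets are the sets
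\[
\{a_1,\ a_1+a_2,\ \dots,\ a_1+\dots+a_{r-1}\}\subseteq[n-1],
\]
where $(a_1,\dots,a_r)$ ranges over the orderings of the parts of $\lambda$.
\end{defn}

Write $\Des u$ for the descent set of a permutation $u$, and $\Sigma^d$ for $d$-fold suspension. The comparison is as follows. (We will prove a version for every lower interval in Theorem~\ref{thm:intervals}.)

\begin{thm}\label{thm:wedge}
There is a homotopy equivalence
\[
\Delta\Pi_\lambda\ \simeq\bigvee_{\substack{u\in S_{n-1}\\ \Des u\in\delta_\lambda}}\Sigma^{|\Des u|}\,\lk_{\delta_\lambda}(\Des u).
\]
\end{thm}

\begin{cor}\label{cor:criterion}
The homology of $\Delta\Pi_\lambda$ is torsion-free if and only if the same holds for the link of every face of $\delta_\lambda$, including the empty face.
\end{cor}

\subsection{Examples and applications}

The links in $\delta_\lambda$ record the ways to pack the parts of $\lambda$ into bins of prescribed sizes. A very simple packing problem already settles the conjecture.

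\begin{thm}\label{thm:staircase}
Let $\lambda=(r,r-1,\dots,1)$, where $r\geq10$. Then $\tilde H_{r-4}(\Delta\Pi_\lambda)$ has $\zz/3$ as a direct summand. In particular, Conjecture~\ref{conj:main} fails for the partition $(10,9,\dots,1)$ of $55$.
\end{thm}

The torsion here comes from a chessboard complex, and is the only place where we quote a homology computation. Our next result does not depend on it, and shows that there is nothing special about the prime $3$.

\begin{thm}\label{thm:universal}
For every nonempty simplicial complex $K$, there are a partition $\lambda$ and an integer $d$ such that:
\begin{enumerate}
\item $\Sigma^dK$ is a homotopy retract of $\Delta\Pi_\lambda$, and
\item $\tilde H_j(K)$ is a direct summand of $\tilde H_{j+d}(\delta_\lambda)$ for every $j$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:complement}
Every finite abelian group is a direct summand of a cohomology group of the complement of some $\mathcal{A}_\lambda$. The same holds for the complexified arrangements.
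\end{cor}

Nor can the conjecture be repaired by allowing Moore spaces along with spheres. Taking $K$ to triangulate $\mathbb{CP}^2$ gives a lattice $\Pi_\lambda$ on whose cohomology the Steenrod square $Sq^2$ is nonzero, in a degree as large as we like.

Part (2) of the theorem has a separate application. The real-rooted monic polynomials with root multiplicities $\lambda$ form a stratum, and the one-point compactification of its closure is $\Sigma^2\delta_\lambda$ \cite{ShW98}. So these spaces also have arbitrary torsion.

\subsection{Further remarks on left-modularity}

Schweig and Woodroofe \cite{SW17} call a lattice \emph{comodernistic} if every interval has a left-modular coatom. Their insight is that these coatoms may be chosen one interval at a time, with no need for a global chain of left-modular elements. The resulting labeling is still a shelling, and its decreasing chains are found by repeatedly passing to a complement of the chosen coatom \cite[Theorem 1.2 and Lemma 3.7]{SW17}.

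Although $\Pi_\lambda$ need not be shellable, our construction can be described in similar terms on the intervals of the ambient partition lattice. We select coatoms by a rule that commutes with $S_{n-1}$, whereas a maximal chain of left-modular elements is fixed by only two permutations. With our rule, the chains of complements from all the different intervals fit together into one simplicial complex. The symmetry then splits this complex as a wedge.

For the whole lattice, the complex that we arrive at is the complex of pointed ordered set partitions used by Ehrenborg and Jung \cite{EJ13} and by Ehrenborg and Hedmark \cite{EH18}. The homology version of Theorem~\ref{thm:wedge} follows from \cite{EH18}, and the splitting by descents goes back to Davis \cite{Da87}. We give a self-contained proof for homotopy type and for all lower intervals. The principal new results are Theorems~\ref{thm:staircase} and \ref{thm:universal}.

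\subsection{Organization}

Section~\ref{sec:prelim} collects background. In Section~\ref{sec:wedge} we prove Theorem~\ref{thm:wedge}. The remaining two sections apply it: Section~\ref{sec:staircase} to staircase partitions, and Section~\ref{sec:universal} to the construction behind Theorem~\ref{thm:universal}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Posets, order complexes, and retracts}

For a lattice $L$, the order complex $\Delta L$ consists of the chains of $L\setminus\{\hat0,\hat1\}$. When we speak of the topology of any other poset, we mean the complex of all of its chains. A simplicial complex is homeomorphic to its poset of nonempty faces. We write $*$ for the join of complexes, so that $\Sigma^dX=S^{d-1}*X$. Wedges are formed at suitable base points.

We say that $X$ is a \emph{homotopy retract} of $Y$ if there are maps $X\to Y\to X$ whose composite is a homotopy equivalence. The homology of $X$ is then a direct summand of that of $Y$. This relation is transitive, is preserved by suspension, and holds if $X$ is a wedge summand of $Y$.

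The following facts are standard; see \cite[Section 10]{Bj95}.

\begin{lem}\label{lem:top}
Let $f,g:P\to Q$ be maps of posets, both order-preserving or both order-reversing.
\begin{enumerate}
\item If $f(p)\leq g(p)$ for all $p$, then $f$ and $g$ are homotopic.
\item (Quillen Fiber Lemma) If $f^{-1}(Q_{\geq q})$ is contractible for all $q\in Q$, then $f$ is a homotopy equivalence.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:glue}
Let $X$ and $Y$ be subcomplexes of a simplicial complex. If $Y$ is contractible, and $X\cap Y$ lies in a contractible subcomplex of $X$, then $X\cup Y\simeq X\vee\Sigma(X\cap Y)$.
\end{lem}

\subsection{Left-modularity}

An element $m$ of a lattice is \emph{left-modular} if $(x\vee m)\wedge y=x\vee(m\wedge y)$ whenever $x<y$. A \emph{complement} of $m$ is an element $z$ with $z\wedge m=\hat0$ and $z\vee m=\hat1$. We write $x\lessdot y$ when $y$ covers $x$.

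\begin{lem}[{\cite[Lemma 2.12]{SW17}}]\label{lem:criterion}
A coatom $m$ is left-modular if and only if $z\wedge m\lessdot z$ for every $z\not\leq m$.
\end{lem}

In particular, the complements of a left-modular coatom $m$ are exactly the atoms that are not below $m$.

\subsection{Orbit lattices and filters}

The partition lattice $\Pi_n$ is ordered by refinement, with the partition into singletons as $\hat0$. The greatest element of $\Pi_\lambda$ is invariant under $S_n$ and is not $\hat0$, so it is the one-block partition $\hat1$.

Let $F\subseteq\Pi_n$ be the filter of all partitions lying weakly above some partition of type $\lambda$.

\begin{lem}\label{lem:filter}
If $y\in\Pi_\lambda$ and $y\neq\hat0$, then the open interval $(\hat0,y)$ of $\Pi_\lambda$ is homotopy equivalent to $F_{<y}$.
\end{lem}

\begin{proof}
Send $x\in F_{<y}$ to the join of the partitions of type $\lambda$ below it. This is an order-preserving retraction onto $(\hat0,y)$ which moves each element weakly down. Apply Lemma~\ref{lem:top}(1).
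\end{proof}

For $u\in S_n$ and $D\subseteq[n-1]$, let $u|_D$ be the set partition obtained by cutting the word $u(1)u(2)\cdots u(n)$ after each position in $D$. A set partition belongs to $F$ exactly when the parts of $\lambda$ can be grouped so as to sum to its block sizes. Therefore
\begin{equation}\label{eq:cut}
u|_D\in F\quad\Longleftrightarrow\quad D\in\delta_\lambda .
\end{equation}

\subsection{Links in the cut complex}

Regard the parts of $\lambda$ as a set $P$ of objects with weights $w(p)$, and write $w(A)$ for the total weight of $A\subseteq P$. Let $\delta(A)$ be the cut complex for the weights of $A$. Its vertices are the numbers $w(A')$ with $\emptyset\neq A'\subsetneq A$.

A set $D\subseteq[n-1]$ cuts $n$ into a composition $(c_1,\dots,c_M)$, where $M=|D|+1$. We call the indices $1,\dots,M$ \emph{bins}. A \emph{packing} is an ordered partition $(A_1,\dots,A_M)$ of $P$ with $w(A_i)=c_i$ for all $i$. For $0<t<c_i$, abbreviate the number $c_1+\dots+c_{i-1}+t$ to $(i,t)$.

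\begin{lem}\label{lem:link}
If $D\in\delta_\lambda$, then
\[
\lk_{\delta_\lambda}(D)=\bigcup_{(A_1,\dots,A_M)}\delta(A_1)*\cdots*\delta(A_M),
\]
where the union is over all packings, and the vertex $t$ of $\delta(A_i)$ is identified with $(i,t)$.
\end{lem}

\begin{proof}
An ordering of $P$ whose partial sums include $D$ is the same thing as a packing together with an ordering of each $A_i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:wedge}}\label{sec:wedge}

\subsection{Chains of complements}

We work below an arbitrary element of $\Pi_\lambda$.

\begin{notation}\label{nota:y}
Throughout this section, fix $y\in\Pi_\lambda$ with $y\neq\hat0$. After renumbering $[n]$, we may assume that $y=\mathrm{id}|_C$ for some $C\in\delta_\lambda$. The blocks of $y$ are then ordered from left to right. Call the largest element of each block \emph{marked}. Intervals and meets are taken in $\Pi_n$ unless we say otherwise.
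\end{notation}

Each coatom of $[\hat0,y]$ splits one block of $y$ into two pieces. We call the piece with the marked element the \emph{head} of the coatom.

We now choose a coatom in each interval $[x,y]$ with $x<y$. Let $B$ be the first block of $y$ that is not a block of $x$, and let $H$ be the block of $x$ containing the marked element of $B$. Define $m_x$ to be the coatom with head $H$.

\begin{lem}\label{lem:mx}
The coatom $m_x$ is left-modular in $[x,y]$. Its complements in $[x,y]$ are the partitions obtained from $x$ by merging $H$ with one other block contained in $B$.
\end{lem}

\begin{proof}
Let $z\in[x,y]$ with $z\not\leq m_x$. Then $z\wedge m_x$ is obtained by separating $H$ from the rest of its block in $z$, so is covered by $z$. Both statements now follow from Lemma~\ref{lem:criterion}.
\end{proof}

A \emph{chain of complements} from $x$ is a chain $x=x_0\lessdot x_1\lessdot\dots\lessdot x_k=y$ in which each $x_{j+1}$ is a complement of $m_{x_j}$ in $[x_j,y]$. Its \emph{coatom set} is $\{m_{x_0},\dots,m_{x_{k-1}}\}$. Say that a set of coatoms is \emph{nested} if, within each block of $y$, their heads are totally ordered by inclusion.

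\begin{lem}\label{lem:nested}
The coatom sets of the chains of complements from $x$ are exactly the nested sets with meet $x$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:mx}, a chain of complements treats the blocks of $y$ in turn. Within each, the marked block of $x$ absorbs the other blocks of $x$ one at a time, in an arbitrary order. The heads are the successive stages of the marked block, omitting the last. They are nested, and their successive differences are the absorbed blocks, so the meet is $x$. Conversely, a nested set with meet $x$ prescribes an order of absorption in each block of $y$.
\end{proof}

Let $N$ be the collection of coatom sets of the chains of complements that start in $F$. A subset of a nested set is nested and has a larger meet. Since $F$ is a filter, it follows that $N$ is a simplicial complex.

\begin{prop}\label{prop:model}
The complex $N$ is homotopy equivalent to $F_{<y}$.
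\end{prop}

\begin{proof}
Taking meets gives an order-reversing map from the nonempty faces of $N$ to $F_{<y}$. The fiber over the elements $\geq x$ consists of the nonempty nested sets of coatoms of $[x,y]$. The head of any such coatom is a union of blocks of $x$. If it lies in $B$, then it contains $H$. Thus $m_x$ can be added to any nested set of coatoms of $[x,y]$, and the fiber is a cone with apex $m_x$. The Quillen Fiber Lemma completes the proof.
\end{proof}

\subsection{The wedge decomposition}

Let $U\subseteq S_n$ consist of the permutations that preserve each block of $y$ and fix the marked elements. For $u\in U$ and $D\subseteq[n-1]\setminus C$, put
\[
\sigma(u,D)=\{\,u|_{C\cup\{j\}}\ :\ j\in D\,\}.
\]
This is a nested set with meet $u|_{C\cup D}$, and every nested set has this form. By \eqref{eq:cut}, it is a face of $N$ exactly when $C\cup D\in\delta_\lambda$. Moreover, $\sigma(u,D)=\sigma(u',D')$ exactly when $D=D'$ and $u'$ arises from $u$ by permuting entries within the segments cut out by $C\cup D$.

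Notice that if $j\in\Des u$ for some $u\in U$, then neither $j$ nor $j+1$ is marked. In particular, $\Des u$ is disjoint from $C$.

Theorem~\ref{thm:wedge} is the case $y=\hat1$ of the following, since then $C=\emptyset$ and $U=S_{n-1}$.

\begin{thm}\label{thm:intervals}
In Notation~\ref{nota:y}, the open interval $(\hat0,y)$ of $\Pi_\lambda$ is homotopy equivalent to
\[
\bigvee_{\substack{u\in U\\ C\cup\Des u\in\delta_\lambda}}\Sigma^{|\Des u|}\,\lk_{\delta_\lambda}(C\cup\Des u).
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:filter} and Proposition~\ref{prop:model}, it suffices to decompose $N$. We build $N$ by running through $U$ in lexicographic order, adding at step $u$ all of its faces of the form $\sigma(u,D)$. The identity comes first, and contributes a copy of $\lk_{\delta_\lambda}(C)$.

Let $u$ be a later permutation, let $E=\Des u\neq\emptyset$, and let $X$ be the complex built before step $u$. The first permutation to produce a given face is the one that is increasing on each segment. Thus, a face $\sigma(u,D)$ is new exactly when $E\subseteq D$. If $C\cup E\notin\delta_\lambda$, then nothing is added. Otherwise, put
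\[
\tau=\sigma(u,E)\qquad\text{and}\qquad\Lambda=\{\sigma(u,D):D\in\lk_{\delta_\lambda}(C\cup E)\}.
\]
Step $u$ attaches the contractible complex $\bar\tau*\Lambda$ to $X$ along $\partial\tau*\Lambda$, where $\bar\tau$ is the full simplex on $\tau$.

We claim that $\partial\tau*\Lambda$ lies in a contractible subcomplex of $X$. Consider the permutations $u'$ obtained from $u$ by rearranging the entries within each maximal decreasing run. They belong to $U$, and all except $u$ itself precede $u$. They also satisfy $u'|_{C\cup\{j\}}=u|_{C\cup\{j\}}$ for every $j\notin E$.

The faces $\sigma(u',D)$ with $D\subseteq E$ form a join of order complexes of Boolean lattices, one for each run. This join is a sphere having $\tau$ as a facet. Removing the face $\tau$ leaves a contractible complex $Q$ that contains $\partial\tau$. Each face of $Q*\Lambda$ is a face $\sigma(u',D)$ of $N$ with either $u'\neq u$ or $E\not\subseteq D$. Hence $Q*\Lambda\subseteq X$, which proves the claim.

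By Lemma~\ref{lem:glue}, step $u$ adds the wedge summand $\Sigma(\partial\tau*\Lambda)=\Sigma^{|E|}\Lambda$.
\end{proof}

\subsection{More details about the decomposition}

Every subset of $[n-2]$ is the descent set of some element of $S_{n-1}$. So Theorem~\ref{thm:wedge} gives the following, which is the form that we will use.

\begin{cor}\label{cor:retract}
Let $D\in\delta_\lambda$, and suppose that the last part of the corresponding composition is at least $2$. Then $\Sigma^{|D|}\lk_{\delta_\lambda}(D)$ is a homotopy retract of $\Delta\Pi_\lambda$.
\end{cor}

\begin{proof}[Proof (of Corollary~\ref{cor:criterion})]
If all links have torsion-free homology, then so does the wedge in Theorem~\ref{thm:wedge}. For the converse, Lemma~\ref{lem:link} shows that reordering a composition does not change the isomorphism type of its link. Since $\lambda\neq(1^n)$, the composition of any face has a part that is at least $2$. Move this part to the end, and apply Corollary~\ref{cor:retract}.
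\end{proof}

\begin{example}
Let $\lambda=(2,1,1)$, so that $\Pi_\lambda=\Pi_4$. The complex $\delta_\lambda$ is the boundary of the triangle on $\{1,2,3\}$. The identity of $S_3$ contributes this circle. Each of the four permutations with one descent contributes $\Sigma S^0$, and the reverse permutation contributes $\Sigma^2\{\emptyset\}$. We recover the familiar wedge of six circles.
\end{example}

\section{Staircase partitions}\label{sec:staircase}

The \emph{chessboard complex} $M_{5,5}$ has as its faces the placements of non-attacking rooks on a $5\times5$ board. We need one fact about it.

\begin{prop}[\cite{BLVZ94,SWa07}]\label{prop:chess}
We have $\tilde H_2(M_{5,5})\cong\zz/3$.
\end{prop}

\begin{proof}[Proof (of Theorem~\ref{thm:staircase})]
Let $c=2r-9$, and let $D$ correspond to the composition
\[
(1,2,\dots,r-10,\ c,c,c,c,c).
\]
Thus $|D|=r-6$. We determine the packings.

By induction on $j$, the bin of size $j\leq r-10$ must receive the single part $j$, as all smaller parts have been used. These bins contribute no vertices to the link. The ten parts $r-9,\dots,r$ remain, and must fill the five bins of size $c$. Since $r\geq10$, each of these parts is less than $c$. So every large bin receives at least two parts, and hence exactly two. The packings are therefore the ways to distribute the five pairs
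\[
\{t,c-t\},\qquad r-9\leq t\leq r-5,
\]
among the five large bins. In particular, $D\in\delta_\lambda$.

By Lemma~\ref{lem:link}, the link of $D$ has vertices $(i,t)$, where $i$ is a large bin and $r-9\leq t\leq r$. A set of vertices is a face exactly when no two of them share a bin, and no two of them have their values $t$ in a common pair. The vertices with $t\leq r-5$ induce a copy of $M_{5,5}$, and
\[
(i,t)\mapsto(i,\min\{t,c-t\})
\]
is a simplicial retraction onto this copy.

Corollary~\ref{cor:retract} now shows that $\Sigma^{r-6}M_{5,5}$ is a homotopy retract of $\Delta\Pi_\lambda$. The result follows from Proposition~\ref{prop:chess}.
\end{proof}

\begin{rem}
We do not claim that $55$ is the least possible value of $n$. The same proof, with five bins of size $10$, gives $3$-torsion for the partition $(9,8,7,6,5,5,4,3,2,1)$ of $50$. We do not know the smallest counterexample.
\end{rem}

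\section{Universality}\label{sec:universal}

In this section, we build a packing problem with exactly one solution for each vertex of $K$. A set of solutions will have a vertex of the link in common exactly when it is a face of $K$.

\subsection{The construction}

Let $V$ be the vertex set of $K$. Replacing a single point by an edge if necessary, we may assume that $|V|\geq2$. Fix an integer $M\geq|V|+2$ that is at least the number of nonempty faces of $K$.

A \emph{coloring} is a map $f:V\to[M]$ each of whose fibers is a face of $K$, possibly the empty face. Every injective map is a coloring. The colorings will be our parts, so we denote the set of them by $P$. Put
\[
C_{v,i}=\{f\in P:f(v)=i\}.
\]
For fixed $v$, these sets partition $P$. Permuting the colors shows that they all have size $|P|/M$.

Write $\one_A\in\mathbb{Q}^P$ for the indicator vector of $A\subseteq P$. Let $\mathcal{R}$ be the span of the vectors $\one_{C_{v,i}}-\one_{C_{v',i}}$. Thus, $\mathcal{R}$ consists of the functions
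\[
f\mapsto\sum_{v\in V}g(v,f(v)),\qquad\text{where }\sum_{v\in V}g(v,j)=0\text{ for every }j\in[M].
\]

The all-ones vector is orthogonal to $\mathcal{R}$, so the positive vectors form a nonempty open cone in $\mathcal{R}^\perp$. Choose an integer vector $w$ in this cone that is not orthogonal to any vector of $\{0,\pm1\}^P\setminus\mathcal{R}$. This is possible, as we need only avoid finitely many hyperplanes of $\mathcal{R}^\perp$. For $A,A'\subseteq P$, we then have
\begin{equation}\label{eq:generic}
w(A)=w(A')\quad\Longleftrightarrow\quad\one_A-\one_{A'}\in\mathcal{R}.
\end{equation}

Let $\lambda$ be the partition with parts $w(f)$, for $f\in P$. The number $c_i=w(C_{v,i})$ does not depend on $v$. It is at least $2$, since $C_{v,i}$ has more than one element. Let $D\in\delta_\lambda$ correspond to the composition $(c_1,\dots,c_M)$, and let $\Lambda$ be its link.

\subsection{Rigidity of the packings}

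The first part of the next lemma is a simple relative of the description of Boolean functions of degree one on the symmetric group \cite{EFP11}.

\begin{lem}\label{lem:rigid}
Let $i\in[M]$.
\begin{enumerate}
\item If $w(A)=c_i$, then $A=C_{v,i}$ for some $v$.
\item Let $v\neq v'$, and suppose that $A\subseteq C_{v,i}$ and $A'\subseteq C_{v',i}$ have the same weight. Then $A=A'$, or else $C_{v,i}\setminus A=C_{v',i}\setminus A'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:generic}, we can write $\one_A(f)=\sum_vg(v,f(v))$, where $\sum_vg(v,j)$ is $1$ for $j=i$ and $0$ otherwise. Comparing two injective colorings that differ only at $v$ shows that
\[
g(v,j)-g(v,j')\in\{0,\pm1\}\quad\text{for all }j,j'.
\]

Suppose that this difference is $1$ for some $v$ and some $j,j'\neq i$. The differences sum to zero over $V$, so some $v'$ has $g(v',j)-g(v',j')=-1$. Take an injective coloring with $f(v)=j$ and $f(v')=j'$. Exchanging these two colors changes the value of $\one_A$ by $2$, which is absurd.

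Hence $g(v,j)$ takes a constant value $\kappa_v$ for $j\neq i$, and $\sum_v\kappa_v=0$. With $\alpha_v=g(v,i)-\kappa_v$, we get
\[
\one_A=\sum_v\alpha_v\one_{C_{v,i}}\qquad\text{and}\qquad\sum_v\alpha_v=1.
\]
Evaluating at an injective coloring with $f(v)=i$ gives $\alpha_v\in\{0,1\}$. So exactly one $\alpha_v$ is $1$, and the others vanish.

(2) By \eqref{eq:generic}, the function $\varphi=\one_A-\one_{A'}$ has the form $\sum_ug(u,f(u))$, with $\sum_ug(u,j)=0$ for all $j$. It vanishes on every coloring that omits the color $i$. As $M\geq|V|+2$, we may compare injective colorings that omit $i$ and differ only at $u$. This shows $g(u,j)$ to be constant for $j\neq i$. As before,
\[
\varphi=\sum_u\alpha_u\one_{C_{u,i}},\qquad\text{now with}\qquad\sum_u\alpha_u=0.
\]
Evaluating at an injective coloring with $f(u)=i$ gives $\alpha_u=0$ for $u\neq v,v'$, and also $\alpha_v\in\{0,1\}$. If $\alpha_v=0$, then $A=A'$. If $\alpha_v=1$, then $\varphi=\one_{C_{v,i}}-\one_{C_{v',i}}$, which is the second alternative.
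\end{proof}

\begin{cor}\label{cor:packings}
The packings for $D$ are exactly the tuples $(C_{v,1},\dots,C_{v,M})$, for $v\in V$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:rigid}(1), bin $i$ receives $C_{v_i,i}$ for some $v_i$. If $v_i\neq v_j$, then some injective coloring lies in both $C_{v_i,i}$ and $C_{v_j,j}$. So all the $v_i$ are equal.
\end{proof}

It follows from Lemma~\ref{lem:link} that $\Lambda=\bigcup_{v\in V}\Lambda_v$, where
\[
\Lambda_v=\delta(C_{v,1})*\cdots*\delta(C_{v,M}).
\]

\begin{lem}\label{lem:support}
For each nonempty face $\tau$ of $\Lambda$, the set $\rho(\tau)=\{v:\tau\in\Lambda_v\}$ is a nonempty face of $K$.
\end{lem}

\begin{proof}
The set is nonempty, and it shrinks as $\tau$ grows. So we may assume that $\tau$ is a vertex $(i,t)$. For each $v\in\rho(\tau)$, write $C_{v,i}$ as a disjoint union of nonempty sets $A_v$ and $B_v$, with $w(A_v)=t$. By Lemma~\ref{lem:rigid}(2), any two elements $v,v'$ of $\rho(\tau)$ satisfy $A_v=A_{v'}$ or $B_v=B_{v'}$.

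If the union of two equivalence relations contains all pairs, then so does one of them. Thus all of the $A_v$ coincide, or all of the $B_v$ do. In either case some coloring $f$ lies in $C_{v,i}$ for every $v\in\rho(\tau)$. Then $\rho(\tau)$ is contained in the face $f^{-1}(i)$ of $K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:universal}}

We take $d=|D|=M-1$.

Assign distinct bins $i_G$ to the nonempty faces $G$ of $K$. Choose a coloring $p_G$ whose fiber over $i_G$ is $G$, and put
\[
s(G)=(i_G,\,w(p_G)).
\]
This is a vertex of $\Lambda_v$ for every $v\in G$. Given a chain $G_1\subset\dots\subset G_k$, the vertices $s(G_1),\dots,s(G_k)$ lie in distinct bins. They therefore form a face of $\Lambda_v$ for every $v\in G_1$. So $s$ is a simplicial embedding of the barycentric subdivision $\sd K$ in $\Lambda$, and it satisfies
\[
\rho\bigl(s(G_1\subset\dots\subset G_k)\bigr)\supseteq G_1 .
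\]

By Lemma~\ref{lem:top}(1), the order-reversing map $\rho\circ s$ is homotopic to the map taking a chain to its least element. The latter is a homotopy equivalence from $\sd K$ to $K$. Hence $K$ is a homotopy retract of $\Lambda$, and Corollary~\ref{cor:retract} gives part (1).

For part (2), we write the faces of $\delta_\lambda$ as compositions $(a_1|\cdots|a_k)$. Up to a shift in degree, the augmented chain complex of $\delta_\lambda$ is then a subcomplex $\mathcal{C}$ of the bar complex, in which the boundary is the alternating sum of the ways to add two adjacent parts.

A face of $\Lambda$ is a tuple $(\gamma_1,\dots,\gamma_M)$, where $\gamma_i$ is a composition of $c_i$. The tensors $\gamma_1\otimes\cdots\otimes\gamma_M$ given by these faces span a complex $\mathcal{T}$, which is a shift of the augmented chain complex of $\Lambda$. We have two chain maps
\[
\mathcal{T}\xrightarrow{\ \mathrm{sh}\ }\mathcal{C}\xrightarrow{\ \pi\ }\mathcal{T}.
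\]
The first is the signed shuffle product. It lands in $\mathcal{C}$ because reordering the composition of a face gives another face. The second kills the faces that do not contain $D$, and cuts the others at $D$.

Let $\mathcal{T}_0\subseteq\mathcal{T}$ be the subcomplex given by $s(\sd K)$. We claim that $\pi\circ\mathrm{sh}$ restricts to the inclusion on $\mathcal{T}_0$. A face of $s(\sd K)$ lies in some $\Lambda_v$, and divides $P$ into pieces. Each $C_{v,i}$ is either one piece, or is split into a single coloring and the remainder. A shuffle that survives $\pi$ groups these pieces into a packing, which by Corollary~\ref{cor:packings} is the packing of some $v'\in V$.

Suppose that $v'\neq v$. The colorings in $C_{v,1}$ take at least $M-1\geq3$ values at $v'$. Even after one coloring is removed, they cannot all lie in a single set $C_{v',j}$. This contradiction shows that $v'=v$. So the only surviving shuffle is the concatenation, as claimed.

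The inclusion of $\mathcal{T}_0$ in $\mathcal{T}$ is split injective on homology, by the first part of the proof. Therefore so is $\mathrm{sh}:\mathcal{T}_0\to\mathcal{C}$. This map sends a $j$-dimensional face to a sum of faces of dimension $j+M-1$, and part (2) follows. \qed

\begin{proof}[Proof (of Corollary~\ref{cor:complement})]
The Goresky--MacPherson formula \cite{GM88} says that the complement $\mathcal{M}$ of a real subspace arrangement with intersection lattice $L$ satisfies
\[
\tilde H^i(\mathcal{M})\cong\bigoplus_{y\in L\setminus\{\hat0\}}\tilde H_{\operatorname{codim}(y)-2-i}(\hat0,y).
\]
Both $\mathcal{A}_\lambda$ and its complexification have intersection lattice $\Pi_\lambda$. Take $K$ to be a complex whose first homology is the given group, apply Theorem~\ref{thm:universal}(1), and consider the summand for $y=\hat1$.
\end{proof}

\end{document}
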